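\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\CSM}{c_{\mathrm{SM}}}
\newcommand{\SSM}{s_{\mathrm{SM}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oS}{\mathring{\Sigma}}
\newcommand{\oR}{\mathring{R}}
\newcommand{\oP}{\mathring{\Pi}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Iw}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A direct comparison of finite and affine Segre classes]
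{A Direct Comparison of the Segre--MacPherson Classes of Open Projected
Richardson Varieties and Affine Schubert Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Guo, Su and Xiong proved that an open projected Richardson variety and
the corresponding opposite affine Schubert cell give the same
Segre--MacPherson class on an orbit in the affine Grassmannian. We prove
their theorem by expanding one product in a twisted group algebra in two
ways. Their pipe dream formula for open positroid varieties then follows
from the commutativity of translations and Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$ with simple derived subgroup,
and two opposite Borel subgroups $B$ and $B^-$ meeting in a maximal torus
$T$. Two elements $u,w$ of the Weyl group $W$ determine the cells
$\oS_w=BwB/B$ and $\oS^u=B^-uB/B$, and the \emph{open Richardson variety}
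$\oR_{u,w}=\oS_w\cap\oS^u$. Choose a dominant cocharacter $\lambda$, and let
$P\supseteq B$ be the parabolic subgroup whose Weyl group $W_P$ is the
stabilizer of $\lambda$. Write $W^P$ for the set of shortest representatives
of $W/W_P$. For $w\in W^P$, the image $\oP_{u,w}$ of $\oR_{u,w}$ under
$\pi\colon G/B\to G/P$ is an \emph{open projected Richardson variety}. It is
nonempty exactly when $u\le w$, and the nonempty ones stratify $G/P$
\cite{KLS14}.

These strata are related to the affine flag variety $\Fl_G$ through the maps
\[
G/P\xrightarrow{\ i_\lambda\ }\Gr_\lambda\xrightarrow{\ j_\lambda\ }
\Gr_G\xrightarrow{\ r\ }\Fl_G .
\]
Here $\Gr_G$ is the affine Grassmannian, and $G/P$ and $\Gr_\lambda$ are the
orbits of the point $z^{-\lambda}$ under $G$ and $G[[z]]$. The map $r$ is the
continuous section of $\Fl_G\to\Gr_G$ given by based loops in a maximal
compact subgroup. Knutson, Lam and Speyer \cite{KLS13}, for Grassmannians,
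and He and Lam \cite[Theorem 5.8]{HL15}, in general, used these maps to match
the fundamental classes of closed projected Richardson varieties with affine
Schubert classes. Fan, Guo, Su and Xiong \cite[Theorems 1.1 and 6.1]{FGSX}
refined this to Segre--MacPherson (SM) classes. On the affine side, the SM
classes $\SSM(\oS^f)$ are by definition dual to the
Chern--Schwartz--MacPherson (CSM) classes of the affine Schubert cells
$\oS_f$. Our purpose is to give a simpler proof of their theorem.

\begin{Th}[\cite{FGSX}; Theorem \ref{thm:main} below]\label{thm:A}
Denote by $\mathcal N$ the normal bundle of the embedding $i_\lambda$. If
$u\in W$, $w\in W^P$ and $f=ut_\lambda w^{-1}$, then
\[
i_{\lambda,*}\Bigl(\SSM(\oP_{u,w})\cdot c^T(\mathcal N)^{-1}\Bigr)
=j_\lambda^*r^*\bigl(\SSM(\oS^f)\bigr)
\quad\text{in } H_T^*(\Gr_\lambda)_{\loc}.
\]
\end{Th}

The proof in \cite{FGSX} characterizes both sides by a recursion. The finite
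recursion comes from Sch\"urmann's transversality theorem \cite{Sch17} and
the left Demazure--Lusztig operators of \cite{MNS22}. It descends to $G/P$
by a $W_P$-invariance property of the functions $\pi_*\one_{\oR_{u,w}}$. The
affine recursion combines left and right operators and their adjoints, and
the initial condition is checked with an extended $P$-Bruhat order and a
Bruhat comparison from \cite{HL15}. Su, Xiong and Zhong \cite{SXZ} have since
carried the recursive method over to motivic Chern classes, which we do not
consider here.

We compute both sides instead. The localized homology of $\Fl_G$ is a
twisted group algebra, with the fixed point classes $[g]$ as a basis. The
classes $C_f=\CSM(\oS_f)$ form a second basis, and $C_fC_g=C_{fg}$. For
$\mu\in W\lambda$, consider
\[
\text{the coefficient of $C_{ut_\lambda}$ in the product $[t_\mu]\,C_w$.}
\]
Expanding the first factor in CSM classes gives the right side of Theorem
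\ref{thm:A} at the fixed point $\mu$. Expanding the second factor in fixed
point classes gives the left side. This takes half a page (Proposition
\ref{prop:key}). It needs no recursive characterization, no $W_P$-invariance
and no comparison of Bruhat orders. The two known facts about Schubert cells
on which it rests, Propositions \ref{prop:finite} and \ref{prop:mult}, are
given short proofs as well, so the results of \cite{Sch17} and \cite{MNS22}
are not needed either. We assume only the general properties of CSM classes
and the standard structure of finite and affine flag varieties.

Several ingredients have earlier sources. The twisted group algebra is that
of Kostant and Kumar \cite{KK86}. The fact that translations commute with its
scalars underlies Peterson's description of the homology of $\Gr_G$, and Lam,
Lee and Shimozono \cite{LLS} use it to split affine Schubert classes into
affine Stanley classes and finite Schubert classes. Our calculation can be
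read as inverting such a splitting. Inverting a matrix of localizations is
also a step in \cite{HL15}. From \cite{FGSX} we keep the tangent weight
calculation and the initial value \eqref{eq:initial}, both reproved below.
The affine recursion there reflects the identity
$t_\mu v=vt_{v^{-1}\mu}$ for a simple reflection $v$, and we apply this
identity to all $v\in W$ at once. On the finite side we use the product
charts of Knutson, Woo and Yong \cite{KWY}.

When $G/P$ is a Grassmannian, the strata are the open positroid varieties
$\oP_f$ of \cite{KLS13}. The same algebra gives a short derivation of
\cite[Theorem 1.2]{FGSX}, in which Lagrange interpolation replaces the
Yang--Baxter equation.

\begin{Th}[\cite{FGSX}; Theorem \ref{thm:pipe} below]\label{thm:B}
The SM class of an open positroid variety $\oP_f\subseteq\Gr_k(\CC^n)$ is
represented by the generating function
$\tilde F_f(x_1,\dots,x_k;y_1,\dots,y_n)$ of the periodic pipe dreams for
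$f$, and this function is symmetric in $x_1,\dots,x_k$.
\end{Th}

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:finite} and
\ref{sec:affine} prove the finite and the affine product formulas. Theorem
\ref{thm:A} is proved in Section \ref{sec:comparison}, and Theorem
\ref{thm:B} in Section \ref{sec:typeA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chern classes at fixed points}
Let $Q$ be the fraction field of $H_T^*(\mathrm{pt};\mathbb Q)$. The
subscript $\loc$ means extension of scalars to $Q$. Let $X$ be a
quasi-projective variety with a linearized action of $T$. The equivariant
MacPherson transformation $c_*^T$ \cite{Mac74,Ohm06} is an additive map from
$T$-invariant constructible functions on $X$ to the equivariant Borel--Moore
homology $H_*^T(X)$. It sends $\one_X$ to $c^T(TX)\cap[X]$ when $X$ is
smooth. It commutes with pushforward along proper equivariant maps $p$, where
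$(p_*\one_Z)(y)$ is the Euler characteristic $\chi(Z\cap p^{-1}(y))$. For an
invariant constructible set $Z\subseteq X$ one puts $\CSM(Z)=c_*^T(\one_Z)$
and, if $X$ is smooth, $\SSM(Z)=\CSM(Z)/c^T(TX)$.

Suppose that $X^T$ is finite. By the localization theorem, the classes $[x]$
of the fixed points form a basis of $H_*^T(X)_{\loc}$. So we can define
$m_x(\varphi)\in Q$ by
\[
c_*^T(\varphi)=\sum_{x\in X^T}m_x(\varphi)\,[x],
\qquad m_x(Z):=m_x(\one_Z).
\]
These multiplicities have the following standard properties; compare
\cite{Kwi92,Web12}.
\begin{enumerate}
\item[(M1)] If $p$ is proper and equivariant, then $m_y(p_*\varphi)$ is the
sum of $m_x(\varphi)$ over the fixed points $x$ with $p(x)=y$.
\item[(M2)] The value $m_x(Z)$ can be computed in any invariant open
neighborhood of $x$, and $m_{(x,x')}(Z\times Z')=m_x(Z)\,m_{x'}(Z')$.
\item[(M3)] If $X$ is smooth, with weights $\beta_1,\dots,\beta_N$ on $T_xX$,
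then
\[
m_x(X)=\prod_{i=1}^N\Bigl(1+\frac1{\beta_i}\Bigr)\neq0,
\qquad \SSM(Z)|_x=\frac{m_x(Z)}{m_x(X)}.
\]
\end{enumerate}
Indeed, (M1) is functoriality, and (M3) follows from
$\CSM(Z)|_x=m_x(Z)\beta_1\cdots\beta_N$. For (M2), equivariant resolution of
singularities shows that the invariant constructible functions are spanned by
the functions $p_*\one_Y$ with $Y$ smooth and $p$ proper and equivariant.
Their classes $p_*(c^T(TY)\cap[Y])$ are compatible with open restriction and
with products.

\subsection{The affine flag variety}
We refer to \cite{Kum02,Zhu17} for this material. Let $\Iw\subset G[[z]]$ be
the group of loops whose value at $z=0$ lies in $B$, so that
$\Fl_G=G(\!(z)\!)/\Iw$ and $\Gr_G=G(\!(z)\!)/G[[z]]$. The $T$-fixed points of
$\Fl_G$ are indexed by the extended affine Weyl group $\hW=W\ltimes X_*(T)$.
As in \cite{FGSX}, the element $vt_\mu$ stands for the point
$\dot vz^{-\mu}\Iw$. The $\Iw$-orbit $\oS_f$ of $f\in\hW$ is an affine space
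of dimension $\ell(f)$, with $f$ as its only fixed point. Its closure is
projective and is obtained by adding cells of smaller dimension. The cells
with $f\in W$ are the Schubert cells of $G[[z]]/\Iw=G/B$.

The group $\hW$ is generated by its elements of length zero and the affine
simple reflections. The latter are the simple reflections of $W$ and
$s_0=t_{\theta^\vee}s_\theta$, with $\theta$ the highest root. The length
formula of Iwahori and Matsumoto \cite{IM65},
\[
\ell(vt_\mu)=\sum_{\alpha>0,\ v\alpha>0}|\langle\alpha,\mu\rangle|
+\sum_{\alpha>0,\ v\alpha<0}|\langle\alpha,\mu\rangle+1|,
\]
shows, since $\lambda$ is dominant, that
\begin{equation}\label{eq:length}
\ell(vt_\lambda)=\ell(v)+\ell(t_\lambda),\qquad
\ell(t_{v\lambda})=\ell(t_\lambda)\qquad(v\in W).
\end{equation}

The fixed points of the smooth variety $\Gr_\lambda$ are the points
$z^{-\mu}G[[z]]$ with $\mu\in W\lambda$, and we call them simply $\mu$. The
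closed embedding $i_\lambda$ identifies $vP\in G/P$ with $v\lambda$. Put
\[
d_\mu=\prod_{\alpha:\ \langle\alpha,\mu\rangle>0}
\Bigl(1-\frac1\alpha\Bigr)^{\langle\alpha,\mu\rangle},
\]
where $\alpha$ ranges over roots of either sign. Then
$v(d_\lambda)=d_{v\lambda}$ for $v\in W$.

\begin{Lemma}\label{lem:weights}
For $\mu\in W\lambda$ we have
$m_{t_\mu}(\oS_{t_\mu})=m_\mu(\Gr_\lambda)=d_\mu$.
\end{Lemma}

\begin{proof}
The two tangent spaces are
$\mathfrak h/(\mathfrak h\cap\Ad(z^{-\mu})\mathfrak h)$, with
$\mathfrak h=\operatorname{Lie}\Iw$ and $\mathfrak h=\mathfrak g[[z]]$
respectively. In both cases $\Ad(z^{-\mu})$ fixes the weight zero part of
$\mathfrak h$. For a root $\alpha$, the part of weight $-\alpha$ is a free
$\CC[[z]]$-module of rank one, which $\Ad(z^{-\mu})$ multiplies by
$z^{\langle\alpha,\mu\rangle}$. So $-\alpha$ is a tangent weight of
multiplicity $\max(\langle\alpha,\mu\rangle,0)$, and (M3) applies.
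\end{proof}

\subsection{Two bases}
Write $C_f=\CSM(\oS_f)\in H_*^T(\Fl_G)_{\loc}$ and $a_{f,g}=m_g(\oS_f)$. Then
$a_{f,g}=0$ unless $g$ lies in the closure of $\oS_f$, and $a_{f,f}\ne0$ by
(M2) and (M3). Thus the $C_f$ form a basis, and there are finite expansions
\[
C_f=\sum_g a_{f,g}\,[g],\qquad [g]=\sum_f b_{g,f}\,C_f,
\]
in which
\begin{equation}\label{eq:triangular}
b_{g,g}=a_{g,g}^{-1},\qquad
b_{g,f}=0\ \text{ if $f\ne g$ and $\ell(f)\ge\ell(g)$}.
\end{equation}
For $v\in W$, the expansions of $C_v$ and $[v]$ involve only elements of $W$.

The class $\SSM(\oS^f)$ is defined in \cite{FGSX} by
$\langle C_g,\SSM(\oS^f)\rangle=\delta_{f,g}$. Its restriction to the fixed
point $g$ is its pairing with $[g]$, which is $b_{g,f}$. Let $K\subset G$ be
a maximal compact subgroup containing the compact torus
$T_{\mathbb R}\subset T$. The map $r$ is the $T_{\mathbb R}$-equivariant
composite $\Gr_G\simeq\Omega K\to LK/T_{\mathbb R}\simeq\Fl_G$, where
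$\Omega K\subset LK$ are the groups of based and of free polynomial loops.
Since $z^{-\mu}$ is a based loop, $r(\mu)=t_\mu$. Hence
\begin{equation}\label{eq:rhs}
j_\lambda^*r^*\bigl(\SSM(\oS^f)\bigr)\big|_\mu=b_{t_\mu,f}
\qquad(\mu\in W\lambda).
\end{equation}

\section{Product formula, finite part}\label{sec:finite}

The next proposition is the fixed point form of the transversality formula of
\cite{Sch17} for Schubert cells, combined with the duality of CSM and SM
classes in \cite{AMSS23}. We obtain both at once from the charts of
\cite[Lemma 2.1]{KWY}, whose construction we include.

\begin{Prop}\label{prop:finite}
For all $u,v,w\in W$ we have $m_v(\oR_{u,w})=a_{w,v}\,b_{v,u}$.
\end{Prop}

\begin{proof}
Let $U\subset B$ and $U^-\subset B^-$ be the unipotent radicals. Put
$V=vU^-v^{-1}$, $V_+=V\cap U$ and $V_-=V\cap U^-$. The map $g\mapsto gvB$
identifies $V$ with an invariant open neighborhood of $v$ in $G/B$. It
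identifies $V_+$ with $\oS_v$ and $V_-$ with $\oS^v$.

Multiplication gives isomorphisms of varieties $V_-\times V_+\to V$ and
$V_+\times V_-\to V$. So each $g\in V$ has unique factorizations
\[
g=n_-g_+=n_+g_-,\qquad g_\pm,\,n_\pm\in V_\pm .
\]
The map $g\mapsto(g_+,g_-)$ is $T$-equivariant. It is an isomorphism
$V\cong\oS_v\times\oS^v$, because $n_\pm$ are recovered from any pair
$(g_+,g_-)$ by factoring $g_+g_-^{-1}=n_-^{-1}n_+$. The point $gvB$ lies in
the $B^-$-orbit of $g_+vB$ and in the $B$-orbit of $g_-vB$. In this chart,
therefore, $\oR_{u,w}$ becomes $\oR_{u,v}\times\oR_{v,w}$, and $\oS_w$
becomes $\oS_v\times\oR_{v,w}$. By (M2),
\[
m_v(\oR_{u,w})=m_v(\oR_{u,v})\,m_v(\oR_{v,w}),\qquad
a_{w,v}=a_{v,v}\,m_v(\oR_{v,w}).
\]
Thus $m_v(\oR_{u,w})=a_{w,v}b'_{v,u}$, where
$b'_{v,u}=m_v(\oR_{u,v})/a_{v,v}$ does not depend on $w$.

Now apply (M1) to $G/B\to\mathrm{pt}$. A $T$-variety has the same Euler
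characteristic as its fixed locus, so
\[
\sum_{v\in W}a_{w,v}\,b'_{v,u}=\chi(\oR_{u,w})
=\chi\bigl(\{w\}\cap\{u\}\bigr)=\delta_{u,w}.
\]
Hence $(b'_{v,u})$ is the inverse of the matrix $(a_{w,v})_{w,v\in W}$, that
is, $b'_{v,u}=b_{v,u}$.
\end{proof}

\begin{Coro}\label{cor:finite}
For $u\in W$, $w\in W^P$ and $\mu\in W\lambda$,
\[
m_\mu(\oP_{u,w})=\sum_{v\in W,\ v\lambda=\mu}a_{w,v}\,b_{v,u}.
\]
\end{Coro}

\begin{proof}
Since $w\in W^P$, the map $\pi$ is injective on $\oS_w$. So
$\pi_*\one_{\oR_{u,w}}=\one_{\oP_{u,w}}$, and (M1) applies.
\end{proof}

\section{Product formula, affine part}\label{sec:affine}

Let $\hW$ act on $Q$ through its quotient $W$, so that translations act
trivially. Following \cite{KK86}, we make $H_*^T(\Fl_G)_{\loc}$ an
associative ring, with unit $1=[\id]=C_{\id}$, by the rule
\[
(q\,[f])\cdot(q'\,[g])=q\,f(q')\,[fg]\qquad(q,q'\in Q,\ f,g\in\hW).
\]
For $G/B$, the following is a restatement of a theorem of Aluffi and Mihalcea
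\cite{AM16}. It is observed in \cite{FGSX} that their theorem extends to
$\Fl_G$.

\begin{Prop}\label{prop:mult}
For all $f,h\in\hW$ we have $C_fC_h=C_{fh}$.
\end{Prop}

\begin{proof}
By associativity, it suffices to treat the generators $h$ of $\hW$. If
$\ell(h)=0$, then $C_h=[h]$ and $h$ normalizes $\Iw$. Right multiplication by
$h$ is then an equivariant automorphism of $\Fl_G$. It sends each $[g]$ to
$[gh]$ and $\oS_f$ to $\oS_{fh}$, which proves the claim.

Let $h=s$ be an affine simple reflection with simple root $\alpha$, regarded
as a weight of $T$; thus $\alpha=-\theta$ for $s_0$. Consider the
$\mathbb P^1$-bundle $p\colon\Fl_G\to G(\!(z)\!)/(\Iw\sqcup\Iw s\Iw)$. Its
fiber $F_g$ through $g\in\hW$ has fixed points $g$ and $gs$, with tangent
weights $-g\alpha$ and $g\alpha$. By (M3), and since
$F_{\id}=\oS_{\id}\sqcup\oS_s$,
\begin{equation}\label{eq:fiber}
\begin{aligned}
\CSM(F_g)&=\Bigl(1-\frac1{g\alpha}\Bigr)[g]
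+\Bigl(1+\frac1{g\alpha}\Bigr)[gs]\\
&=[g]\cdot\CSM(F_{\id})=[g]\,(1+C_s).
\end{aligned}
\end{equation}
Put $Y=p(\oS_f)$, so that $p^{-1}(Y)=\oS_f\sqcup\oS_{fs}$, and restrict $p$
to the projective base $\overline Y$. The fibers of $\oS_f\to Y$ are points
or affine lines, so $p_*\one_{\oS_f}=\one_Y$. Over an invariant open
neighborhood of any fixed point $y$, namely a translate of the big cell, $p$
is equivariantly the product of the base with $p^{-1}(y)$. Using (M2), then
(M1), and then \eqref{eq:fiber}, we get
\[
C_f+C_{fs}=\sum_y m_y(Y)\,\CSM\bigl(p^{-1}(y)\bigr)
=\sum_g a_{f,g}\,\CSM(F_g)=C_f\,(1+C_s).\qedhere
\]
\end{proof}

\section{Comparison of the two sides}\label{sec:comparison}

The finite and affine coefficients are linked by the following calculation.

\begin{Prop}\label{prop:key}
For all $u,w\in W$ and $\mu\in W\lambda$,
\[
b_{t_\mu,\,ut_\lambda w^{-1}}
=d_\mu^{-1}\sum_{v\in W,\ v\lambda=\mu}a_{w,v}\,b_{v,u}.
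\]
\end{Prop}

\begin{proof}
Let $J$ be the $Q$-span of the classes $C_g$ with $g\notin Wt_\lambda$. For
$v\in W$ and $q\in Q$, Proposition \ref{prop:mult} gives
\begin{equation}\label{eq:left}
[v]\cdot(q\,C_g)=v(q)\sum_{x\in W}b_{v,x}\,C_{xg}.
\end{equation}
In particular $[v]J\subseteq J$. Let $\nu\in W\lambda$. By
\eqref{eq:length}, every element of $Wt_\lambda$ has length at least
$\ell(t_\nu)$. Also, $t_\nu$ lies in $Wt_\lambda$ only if $\nu=\lambda$. So
\eqref{eq:triangular} and Lemma \ref{lem:weights} give
\begin{equation}\label{eq:initial}
[t_\nu]\equiv\delta_{\nu,\lambda}\,d_\lambda^{-1}\,C_{t_\lambda}\pmod J .
\end{equation}

We expand $[t_\mu]\,C_w$ in two ways. First,
$[t_\mu]\,C_w=\sum_g b_{t_\mu,g}\,C_{gw}$, so the coefficient of
$C_{ut_\lambda}$ is $b_{t_\mu,\,ut_\lambda w^{-1}}$. Second, $[t_\mu]$
commutes with $Q$ and $t_\mu v=vt_{v^{-1}\mu}$. Hence, modulo $J$,
\begin{align*}
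[t_\mu]\,C_w&=\sum_{v\in W}a_{w,v}\,[v]\,[t_{v^{-1}\mu}]\\
&\equiv\sum_{v\lambda=\mu}a_{w,v}\,[v]\cdot
\bigl(d_\lambda^{-1}C_{t_\lambda}\bigr)&&\text{by \eqref{eq:initial}}\\
&=d_\mu^{-1}\sum_{v\lambda=\mu}\ \sum_{x\in W}
a_{w,v}\,b_{v,x}\,C_{xt_\lambda}&&\text{by \eqref{eq:left}.}
\end{align*}
The coefficient of $C_{ut_\lambda}$ here is the right side of the claim.
\end{proof}

\begin{Th}\label{thm:main}
For $u\in W$, $w\in W^P$ and $f=ut_\lambda w^{-1}$,
\[
i_{\lambda,*}\Bigl(\SSM(\oP_{u,w})\cdot c^T(\mathcal N)^{-1}\Bigr)
=j_\lambda^*r^*\bigl(\SSM(\oS^f)\bigr)
\quad\text{in } H_T^*(\Gr_\lambda)_{\loc}.
\]
\end{Th}

\begin{proof}
We have $i_\lambda^*c^T(T\Gr_\lambda)=c^T(T(G/P))\,c^T(\mathcal N)$. By the
projection formula, the left side is therefore the SM class of $\oP_{u,w}$ as
a subset of $\Gr_\lambda$. By (M3) and Lemma \ref{lem:weights}, its
restriction to a fixed point $\mu$ is $m_\mu(\oP_{u,w})/d_\mu$. This equals
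$b_{t_\mu,f}$ by Corollary \ref{cor:finite} and Proposition \ref{prop:key}.
By \eqref{eq:rhs}, the two sides agree at every fixed point, so they are
equal.
\end{proof}

\begin{Rmk}
Propositions \ref{prop:finite} and \ref{prop:key} hold for every $w\in W$.
Together with (M1), they show that $\pi_*\CSM(\oR_{u,w})$ depends only on
$ut_\lambda w^{-1}$. So the $W_P$-invariance of these classes, which is an
input in \cite{FGSX}, is here a consequence.
\end{Rmk}

\begin{Eg}
Take $G=SL_2$, with positive root $\alpha$, and $\lambda=\alpha^\vee$. Then
$t_\lambda=s_0s_1$, and \eqref{eq:fiber} and Proposition \ref{prop:mult} give
\[
[t_\lambda]=(1-\alpha)^{-2}
\bigl(1-\alpha C_{s_0}-\alpha C_{s_1}+\alpha^2C_{s_0s_1}\bigr).
\]
For $(u,w)=(\id,s_1)$ we have $f=s_0$, so
$b_{t_\lambda,f}=-\alpha/(1-\alpha)^2$. On the finite side,
$\oP_{u,w}=\CC^*\subset\mathbb P^1$ has multiplicity $-1/\alpha$ at
$\lambda$. Dividing by $d_\lambda=(1-1/\alpha)^2$ gives the same value.
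\end{Eg}

\section{The pipe dream formula in type $A$}\label{sec:typeA}

\subsection{Periodic pipe dreams}
Let $G=GL_n$ and $\lambda=e_1+\dots+e_k$, so that
$\Gr_\lambda=G/P=\Gr_k(\CC^n)$. We view $\hW$ as the group of bijections $f$
of $\ZZ$ with $f(i+n)=f(i)+n$, by setting $vt_\mu(i)=v(i)+n\mu_i$ for
$1\le i\le n$. The elements $f=ut_\lambda w^{-1}$ with $u\le w$ and
$w\in W^P$ are the bounded affine permutations of \cite{KLS13}, and
$\oP_f=\oP_{u,w}$. Let $-y_1,\dots,-y_n$ be the weights of $T$ on $\CC^n$.
With indices read modulo $n$, the simple root of $s_j$ is $y_{j+1}-y_j$.

Consider a strip of $k$ rows, numbered from the top, with columns indexed by
$\ZZ$. Tile it $n$-periodically with crosses and double elbows, where a
double elbow joins south to east and west to north. The tiling is a
\emph{pipe dream} for $f$ if, for each $l$, the pipe entering column $l$ at
the bottom leaves column $f(l)$ at the top. The function of \cite{FGSX} is
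\[
\tilde F_f=\prod_{i=1}^k\prod_{j=1}^n\frac1{1+x_i-y_j}\cdot
\sum_{D}\ \prod_{(i,j)}(x_i-y_j),
\]
where $D$ runs over the pipe dreams for $f$, and $(i,j)$ over the crosses of
$D$ with $1\le j\le n$.

A single row whose crosses occupy $A\subsetneq\ZZ/n$ induces a permutation
$f_A$. It fixes the integers with residue in $A$, and sends every other
integer to the next one with residue outside $A$. Such a row contributes $n$
to $\sum_{l=1}^n(f(l)-l)=kn$, while a row consisting only of crosses
contributes $0$. So rows of the second kind do not occur. Work in the
ordinary, untwisted group algebra of $\hW$ over $Q(x_1,\dots,x_k)$, and put
\[
\mathcal T(x)=\prod_{j=1}^n\frac1{1+x-y_j}\cdot
\sum_{A\subsetneq\ZZ/n}\Bigl(\prod_{j\in A}(x-y_j)\Bigr)f_A .
\]
Then $\tilde F_f$ is the coefficient of $f$ in
$\mathcal T(x_1)\cdots\mathcal T(x_k)$.

\subsection{Rows and translations}
In the same group algebra put $\Phi(g)=\sum_f b_{g,f}\,f$. These are affine
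analogues of the Yang--Baxter elements of \cite{LLT97}. Proposition
\ref{prop:mult} gives $[g][h]=\sum_{f,f'}b_{g,f}\,g(b_{h,f'})\,C_{ff'}$, that
is,
\begin{equation}\label{eq:cocycle}
\Phi(gh)=\Phi(g)\cdot{}^g\Phi(h),
\end{equation}
where $g$ acts on the coefficients only. In particular
$\Phi(t_\mu)\Phi(t_\nu)=\Phi(t_{\mu+\nu})$. The next lemma ties rows to
translations, in the spirit of Lam's description of the affine Fomin--Stanley
algebra by means of Peterson's subalgebra \cite{Lam08}.

\begin{Lemma}\label{lem:row}
For $1\le i\le n$ we have $\mathcal T(y_i)=\Phi(t_{e_i})$.
\end{Lemma}

\begin{proof}
Let $\tau$ be the length zero element $l\mapsto l+1$. For
$A\subset\ZZ/n$ with $i\notin A$, delete from the word
$s_{i-1}s_{i-2}\cdots s_{i-n+1}\tau$ the letters $s_j$ with $j\notin A$. We
claim that the remaining product is $f_A$. Take $i-n\le l<i$. After $\tau$
sends $l$ to $l+1$, the letters $s_j$ act on $\{i-n+1,\dots,i\}$ as adjacent
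transpositions, in increasing order of $j$. If $l\in A$, then $s_l$ returns
$l+1$ to $l$, where it stays. Otherwise $l+1$ moves up until it reaches an
integer outside $A$. This proves the claim. In particular the full word has
product $t_{e_i}$.

We have $\Phi(\tau)=\tau$, and \eqref{eq:fiber} gives
$\Phi(s)=(1+\alpha s)/(1+\alpha)$ for a simple reflection $s$ with root
$\alpha$. Since $s_{i-1}\cdots s_{j+1}(y_{j+1}-y_j)=y_i-y_j$, equation
\eqref{eq:cocycle} yields
\[
\Phi(t_{e_i})=\frac{1+(y_i-y_{i-1})s_{i-1}}{1+y_i-y_{i-1}}\cdots
\frac{1+(y_i-y_{i-n+1})s_{i-n+1}}{1+y_i-y_{i-n+1}}\;\tau .
\]
Expanding gives the terms of $\mathcal T(y_i)$ with $i\notin A$. The terms
with $i\in A$ vanish.
\end{proof}

\begin{Th}\label{thm:pipe}
Let $f$ be a bounded affine permutation. Then $\tilde F_f$ is symmetric in
$x_1,\dots,x_k$. When these variables are the Chern roots of the dual
tautological bundle, $\tilde F_f=\SSM(\oP_f)$ in
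$H_T^*(\Gr_k(\CC^n))_{\loc}$.
\end{Th}

\begin{proof}
The sum over $A$ in $\mathcal T(x)$ has degree less than $n$ in $x$. By
Lagrange interpolation at $y_1,\dots,y_n$ and Lemma \ref{lem:row},
$\mathcal T(x)$ is a $Q(x)$-linear combination of the commuting elements
$\Phi(t_{e_1}),\dots,\Phi(t_{e_n})$. So
$\mathcal T(x_1),\dots,\mathcal T(x_k)$ commute, and $\tilde F_f$ is
symmetric.

At the fixed point $\mu=e_{i_1}+\dots+e_{i_k}$ the Chern roots become
$y_{i_1},\dots,y_{i_k}$, and
$\mathcal T(y_{i_1})\cdots\mathcal T(y_{i_k})=\Phi(t_\mu)$. Hence
$\tilde F_f|_\mu=b_{t_\mu,f}$. As $\mathcal N=0$, this is
$\SSM(\oP_f)|_\mu$ by \eqref{eq:rhs} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
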